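# Real Hessian estimates for degenerate complex Hessian type equations without semiconvexity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chu and McCleerey bounded the real Hessian of solutions of concave, possibly degenerate, elliptic equations $F(\chi_0+i\partial\bar\partial u)=h$ on compact Hermitian manifolds, assuming that $h$ is Lipschitz and semiconvex. We prove the same bound, for the same operators, under a weaker hypothesis, in which the strict concavity of $F$ may compensate for a lack of regularity of $h$. For the complex $m$-Hessian equation with density $\psi\ge0$, we obtain $C^{1,1}$ solutions whenever $\psi^{1/p}$ has Hölder–Lipschitz regularity of order $s\in(0,2]$ and $ps>2m-2$. The threshold $2m-2$ is sharp. We also obtain $C^{1,1}$ solutions when $\psi^{1/(m-1)}\in C^{2,\gamma}$ for some $\gamma>0$.

## 1. Introduction

### 1.1 Setting

Let $(X,\omega)$ be a closed connected Hermitian manifold of complex dimension $n$. Let $g$ be its Riemannian metric, $\nabla$ the Levi-Civita connection and $\exp$ the exponential map. Fix a smooth real $(1,1)$-form $\chi_0$.

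Let $\Gamma\subsetneq\mathbb R^n$ be an open symmetric convex cone containing the positive orthant. Then $\sum\lambda_i>0$ on $\Gamma$. As in [S, CM], let $f$ be a smooth symmetric function on $\Gamma$ such that

* (i) $f$ is concave;
* (ii) $\partial f/\partial\lambda_i>0$ for all $i$;
* (iii) $\lim_{t\to\infty}f(t\lambda)=\sup_\Gamma f$ for all $\lambda\in\Gamma$.

We also write $\Gamma$ for the set of Hermitian matrices $A$ whose eigenvalues $\lambda(A)$ lie in $\Gamma$. Put
$$F(A)=f(\lambda(A)),\qquad \mathcal F(A)=F'(A)[I].$$
Let $A_u$ be the matrix of $\chi=\chi_0+i\partial\bar\partial u$ in a unitary frame. We study
$$F(A_u)=h,\qquad A_u\in\Gamma,\qquad h\le h^*<\sup_\Gamma f, \tag{1.1}$$
where $h^*$ is a constant.

We use Székelyhidi's $\mathcal C$-subsolutions in the following quantitative form.

**(S)** There are a smooth function $\underline u$ and constants $\delta,R>0$ such that, for all $x$ and $j$, the vector $\lambda(A_{\underline u}(x))-\delta\mathbf 1+Re_j$ lies in $\Gamma$, and the value of $f$ at it is at least $h(x)$.

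### 1.2 Previous results

Chu and McCleerey [CM, Theorem 1.1], building on [S, CTW], bound $\sup(|u|+|du|+|\nabla^2u|)$ for normalized solutions of (1.1) when a $\mathcal C$-subsolution exists. Their bound is independent of $\inf h$. It depends on $\sup|dh|$ and on a lower bound for $\nabla^2h$. For the complex Hessian equation
$$\sigma_m(A_u)=\psi\ge0,\qquad 2\le m\le n, \tag{1.2}$$
it gives $C^{1,1}$ solutions when $\psi^{1/m}\in C^2$. The case $m=n$ is the Monge–Ampère equation. Real Hessian estimates on almost Hermitian manifolds were proved in [CHZ].

Three kinds of results are known under weaker assumptions on the right-hand side.

* **Laplacian bounds for degenerate densities.** On Kähler manifolds, $\Delta u$ is bounded if $\psi^{1/(m-1)}\in C^{1,1}$. This is due to Błocki [B1] for $m=n$ and to Dinew–Pliś–Zhang [DPZ] in general. Lyu [L] proved the same when $m\ge5$ and $\psi^{3/(2m-2)}\in C^{2,1}$. These results do not bound the real Hessian.
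* **Nondegenerate Hölder densities.** Li–Wang–Zheng [LWZ], Xu [X] and, on Hermitian manifolds, Jin–Liu–Zhang [JLZ] bound $\|u\|_{C^{2,\gamma}}$ in terms of $\|\log\psi\|_{C^\gamma}$. These bounds require a positive lower bound for $\psi$.
* **Gradient bounds.** For a large class of operators, Guo and Song [GS] bound $|du|$ for degenerate Lipschitz $h$.

To my knowledge, [CM] remains the best general real Hessian estimate for degenerate equations on closed Hermitian manifolds.

### 1.3 New results

For $A,B\in\Gamma$ and $t>0$, define the concavity gap and the modulus of concavity by
$$D_A(B)=F(A)+F'(A)[B-A]-F(B)\ge0,$$
$$\mathfrak d_A(t)=\inf\{D_A(B):B\in\Gamma,\ |B-A|\ge t\}.$$
Our hypothesis involves constants $K\geq1$ and $\alpha\in(0,1]$.

**(H)** For every $x\in X$, $r\in(0,1]$ and $A\in\Gamma$ with $F(A)=h(x)$, there is $\ell\in T_x^*X$ with $|\ell|\le K\mathcal F(A)$ such that
$$h(\exp_x\zeta)\ge h(x)+\ell(\zeta)-K\mathcal F(A)|\zeta|^2-\mathfrak d_A\big(Kr^\alpha(1+|A|)\big)\qquad\text{for }|\zeta|\le r.$$

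**Theorem 1.** *Assume (S) and (H). Every smooth solution of (1.1) with $\sup u=0$ satisfies*
$$\sup_X\big(|u|+|du|+|\nabla^2u|\big)\le C,$$
*where $C$ depends only on $X,\omega,\chi_0,\Gamma,f,\underline u,\delta,R,h^*,K,\alpha$.*

Theorem 1 contains [CM, Theorem 1.1]. Indeed, $\mathcal F$ has a positive lower bound, so a Lipschitz semiconvex $h$ satisfies (H) even without the last term. Their subsolution hypothesis gives (S). Both facts are checked in §2.

The last term in (H) allows $h$ to be merely Hölder continuous, as the next theorem shows. Let $P$ be a unitarily invariant real homogeneous polynomial of degree $m\ge2$ on Hermitian matrices. We call $P$ a *pointed Gårding operator* if

* $P$ is hyperbolic with respect to $I$, and $P(I)>0$;
* its Gårding cone $\Gamma$ contains the positive definite matrices;
* $|B|\le C\operatorname{tr}B$ on $\overline\Gamma$.

Examples are $\sigma_m$ for $2\le m\le n$, and $\prod_{i_1<\dots<i_k}(\lambda_{i_1}+\dots+\lambda_{i_k})$ for $1\le k<n$. The case $k=n-1$ is the Monge–Ampère operator for $(n-1)$-plurisubharmonic functions.

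If $s=k+\gamma$ with $k\ge0$ an integer and $0<\gamma\le1$, write $C^{(s)}=C^{k,\gamma}$. Thus $C^{(1)}$ means Lipschitz, and $C^{(2)}=C^{1,1}$.

**Theorem 2.** *Let $P$ be a pointed Gårding operator of degree $m$, and suppose that $\chi_0$ lies in its cone at every point. Let $0<s\le4$ and*
$$ps>2m-2.$$
*If $s>2$, assume also that $p>m/2$ or $p=m-1$. Then every smooth solution of*
$$P(A_u)=\phi^p,\qquad A_u\in\Gamma,\qquad \phi>0,\qquad\sup u=0$$
*satisfies $\sup_X(|u|+|du|+|\nabla^2u|)\le C$. The constant depends only on $X,\omega,\chi_0,P,p,s$ and an upper bound for $\|\phi\|_{C^{(s)}}$.*

**Corollary 3.** *Let $P=\sigma_m$, and let $\chi_0,p,s$ be as in Theorem 2. For every $\phi\in C^{(s)}(X)$ with $\phi\ge0$ and $\phi\not\equiv0$, there are $c>0$ and $u\in C^{1,1}(X)$ such that $A_u\in\overline\Gamma$ and $\sigma_m(A_u)=c\,\phi^p$ almost everywhere.*

So each of the following conditions gives a $C^{1,1}$ solution of (1.2), up to the usual constant factor.

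1. $\psi^{1/p}\in C^{1,1}$ for some $p>m-1$. In [CM] the exponent is $p=m$.
2. $\psi^{1/(m-1)}\in C^{2,\gamma}$ for some $\gamma>0$.
3. $\psi^{1/p}$ is Lipschitz for some $p>2m-2$. An example is $\psi=\operatorname{dist}(\cdot,E)^p$, for any nonempty closed $E\subsetneq X$.
4. $\psi^{1/p}\in C^{0,s}$ for some $s\in(0,1)$ and $p>(2m-2)/s$.

The threshold cannot be lowered.

**Proposition 4.** *Let $2\le m\le n$, $p,s>0$ and $ps<2m-2$. On a flat torus with $\chi_0=\omega$, there is $0\le\phi\in C^{(s)}$ such that $\sigma_m(A_u)=\phi^p$ has a continuous weak solution that is not $C^{1,1}$. The conclusions of Theorem 2 and Corollary 3 fail for these $p,s$.*

We do not settle the critical case $ps=2m-2$. The Laplacian bounds of [B1, DPZ, L] belong to that case. In particular, we leave open whether $\psi^{1/(m-1)}\in C^{1,1}$ alone gives $u\in C^{1,1}$.

### 1.4 Method

We never differentiate the equation. Instead we maximize a weighted second difference quotient of $u$, with a weight that slightly favours larger scales. At the maximum, $u$ cannot be too close to a quadratic polynomial, so $\Delta u$ must oscillate nearby. By (H), this oscillation produces a concavity gain that exceeds the loss caused by $h$.

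Several ingredients are borrowed.

* Three-point test functions with a free midpoint come from Ishii–Lions [IL].
* Comparison through holomorphic maps goes back to Bedford–Taylor [BT]. Infinitesimal rotations are used for real Hessian equations in [ITW], following Krylov.
* The form of Proposition 5, and the blow-up argument after it, follow [HMW, DK, S].
* In the nondegenerate case, [JLZ] also uses the concavity gap to compare different scales, through an auxiliary parabolic flow.

## 2. Preliminaries

**A lower bound for $\mathcal F$.** By (i) and (iii), $t\mapsto F(tA)$ is nondecreasing, so $F'(A)[A]\ge0$. Fix $t_0$ with $F(t_0I)>h^*$. Concavity gives $F(t_0I)\le F(A)+t_0\mathcal F(A)$. Hence
$$\mathcal F(A)\ge c_0>0\qquad\text{whenever }F(A)\le h^*. \tag{2.1}$$

**Condition (S).** Write $\underline\lambda=\lambda(A_{\underline u})$. In [CM], the function
$$f_\infty(x)=\min_j\lim_{t\to\infty}f(\underline\lambda(x)+te_j)$$
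is defined and exceeds $h+2\sigma_0$, where $\sigma_0>0$ is one of their data. It is either continuous or identically $+\infty$. So $H=\min(h^*,f_\infty-2\sigma_0)$ is continuous, and $h\le H<f_\infty$. By compactness, (S) holds with $H$ in place of $h$. Thus $\delta$ and $R$ depend only on the data used in [CM].

**The form of (H) that we use.** Since $D_A$ is convex and $D_A(A)=0$,
$$D_A(B)\ge\mathfrak d_A(t)\big(|B-A|/t-1\big).$$
Also $F'(A)[B-A]=D_A(B)+F(B)-F(A)$. So, after doubling $K$, (H) implies the following.

**(H\*)** For $x,r,A$ as in (H), there are $\ell\in T_x^*X$ with $|\ell|\le K$ and a number $\beta\ge0$ such that
$$\mathcal D(\zeta,B):=\frac{F'(A)[B-A]}{\mathcal F(A)}-\ell(\zeta)+K|\zeta|^2+\beta\ \ge\ \frac{\beta\,|B-A|}{Kr^\alpha(1+|A|)} \tag{2.2}$$
whenever $|\zeta|\le r$, $B\in\Gamma$ and $F(B)=h(\exp_x\zeta)$.

We prove Theorem 1 assuming only (S) and (H\*). Absorbing $i\partial\bar\partial\underline u$ into $\chi_0$ and renormalizing, we assume from now on that $\underline u=0$ and $\sup u=0$.

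**The linearized operator.** At a point where $g_{i\bar j}=\delta_{ij}$ and $A=A_u$ is diagonal, put
$$a_i=\frac{f_i(\lambda(A))}{\mathcal F(A)},\qquad L\varphi=\sum_i a_i\varphi_{i\bar i},\qquad a[B]=\sum_i a_iB_{ii},\qquad |k|_a^2=\sum_i a_i|k_i|^2.$$
Then $a_i>0$ and $\sum a_i=1$. By (S), symmetry and concavity, every permutation $\lambda'$ of $\underline\lambda$ satisfies
$$\sum_ia_i\big(\lambda_i'-\delta-\lambda_i(A)\big)+Ra_j\ge0\qquad\text{for all }j.$$
By Schur's theorem, the diagonal of $\chi_0$ is a convex combination of these permutations. Therefore
$$-Lu\ge\delta-R\min_ja_j. \tag{2.3}$$

**The uniform bound.** We recall the argument of [B2, S], to show that it uses only (S). Since $g^{i\bar j}u_{i\bar j}\ge-C$ and $\sup u=0$, the Green function of a Gauduchon metric gives $\|u\|_{L^1}\le C$.

Take a unit coordinate ball centred at a minimum point of $u$. Put $\tilde u=u+\epsilon|z|^2$, with $\epsilon>0$ small and fixed. For every real linear function $l$ of norm less than $\epsilon$, the function $\tilde u-l$ has an interior minimum. This minimum lies in
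$$E=\{D^2\tilde u\ge0,\ u\le\inf u+\epsilon\}.$$
Hence $\int_E\det D^2\tilde u\ge c\,\epsilon^{2n}$.

On $E$ the ordered eigenvalues satisfy $\lambda_j(A_u)\ge\underline\lambda_j-\delta/2$. Then (S) and (ii) force $\lambda_j(A_u)\le\underline\lambda_j+R$. So on $E$ the matrix $D^2\tilde u$ is nonnegative with bounded trace, and $|E|\ge c$. The $L^1$ bound now gives
$$-C\le u\le0. \tag{2.4}$$

## 3. The second order estimate

**Proposition 5.** *Assume (S) and (H\*), and put $N=1+\sup|du|$. Then $\sup|\nabla^2u|\le CN^2$.*

Suppose not. Then there is a sequence of pairs $(u,h)$, satisfying the hypotheses with the same constants, along which $N^{-2}\sup|\nabla^2u|\to\infty$. We omit the index. All statements below hold for sufficiently late terms of the sequence.

Put $\kappa=\alpha/(40n)$. Two parameters, $b\ge1$ and $\eta\in(0,1/40]$, will be fixed at the end. We use these conventions.

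* $C$ and $O(\cdot)$ involve constants that depend only on the data.
* $C_b$ and $O_b(\cdot)$ may also depend on $b$, but not on $\eta$.
* $o(1)$ tends to zero along the sequence, for fixed $b$ and $\eta$.

### Step 1. Choice of a scale

For $x\in X$ and $\xi,w\in T_xX$ with $0<|\xi|\le1/N$ and $|w|\le N$, put
$$y_\pm=\exp_x(\pm\xi+|\xi|^2w),$$
$$W=u(y_+)+u(y_-)-2u(x),\qquad Y=\frac{u(y_+)-u(y_-)}{N|\xi|}.$$
Then $|W|\le4N|\xi|$ and $|Y|\le4$. Define
$$Q=\log\frac W{|\xi|^2}+e^{-bu(x)}+\eta Y^2-\eta\frac{|w|^2}{N^2},$$
with $Q=-\infty$ where $W\le0$.

In polar coordinates $\xi=tV$, both $W/t^2$ and $Y$ extend smoothly to $t=0$. There $W/t^2=\nabla^2u(V,V)+2du(w)$. Hence $Q+(N|\xi|)^\kappa$ attains a maximum, which we call $\log M_*$. Since $t^\kappa$ has infinite slope at $0$, the maximum is attained at a point $(x_1,\xi_1,w_1)$ with $r_1=|\xi_1|>0$.

Taking $w=0$ and $t=0$ gives $\nabla^2u\le M_*g$. Since $\operatorname{tr}A_u>0$, the trace of $\nabla^2u$ is at least $-CN$. Therefore
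$$N^2=o(M_*),\qquad\sup|\nabla^2u|\le CM_*. \tag{3.1}$$
By (2.4), at the maximum point we have $M_*/C_b\le W/r_1^2\le4N/r_1$. So $\varepsilon:=Nr_1\to0$. Put
$$\mu=\varepsilon^{2\kappa},\qquad\rho=r_1/\mu\le\varepsilon^{1-2\kappa}.$$

### Step 2. Adding an average at the scale $\rho$

Consider complex linear maps $\Phi:\mathbb C^n\to T_xX$ with
$$\Pi:=|\Phi^*\Phi-I|^2\le1/4,$$
where the norm is the Hilbert–Schmidt norm. Their singular values lie in $[1/\sqrt2,\sqrt{3/2}]$. Let $\operatorname{avg}$ denote the average over $e$ in the unit ball of $\mathbb C^n$. Define
$$v(x,\Phi)=\frac{\operatorname{avg}\big[u(\exp_x\rho\Phi e)-u(x)\big]}{M_*\rho^2}-10C_1\Pi.$$
Here $C_1>0$ is a bound for the absolute value of the first term. Such a bound, depending only on the data, follows from (3.1) and the symmetry $e\mapsto-e$.

Put $\widetilde W=W+\mu r_1^2M_*e^{v}$ and
$$\widetilde Q=\log\frac{\widetilde W}{|\xi|^2}+e^{-bu(x)}+\eta Y^2-\eta\frac{|w|^2}{N^2}+\kappa\varepsilon^\kappa\log\frac{|\xi|}{r_1}.$$
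Let $(x_0,\xi_0,w_0,\Phi_0)$ maximize $\widetilde Q$ on the compact set
$$r_1/2\le|\xi|\le2r_1,\qquad|w|\le N,\qquad\Pi\le1/4.$$
At this point, set
$$r=|\xi_0|,\qquad V=\xi_0/r,\qquad M=\widetilde W/r^2.$$

Since $\widetilde W\ge W$, the maximum is at least $Q_1:=Q(x_1,\xi_1,w_1)$. It follows that $M\ge M_*/C_b$, and hence that $\widetilde W=W(1+O_b(\mu))$. Using also $W\le\min(M_*r^2,4Nr)$, we get
$$M_*/C_b\le M\le2M_*,\qquad Mr\le5N,\qquad Mr^2=o(1). \tag{3.2}$$

The maximum point is interior, for the following three reasons.

* With $t=r/r_1$, the choice of $(x_1,\xi_1,w_1)$ gives
$$Q_1\le\widetilde Q\le Q_1-\varepsilon^\kappa(t^\kappa-1-\kappa\log t)+C_b\mu.$$
Since $\mu=o(\varepsilon^\kappa)$, this excludes $t=1/2$ and $t=2$.
* If $|w_0|=N$, the outward radial derivative of $\widetilde Q$ in $w$ is at most
$$CN/M+Cr-2\eta/N=(o(1)-2\eta)/N<0.$$
* If $\Pi=1/4$, then $v<-C_1$. But $v\ge-C_1$ when $\Phi$ is an isometry.

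### Step 3. The complex Hessian oscillates

Choose holomorphic coordinates $z$ centred at $x_0$, with $g_{i\bar j}(0)=\delta_{ij}$ and $A=A_u(x_0)$ diagonal. They are obtained by affine changes from a fixed finite atlas, so the background data are uniformly smooth in them. We identify real tangent vectors with vectors in $\mathbb C^n$, normalizing $g$ so that $|\xi|^2=g_{i\bar j}\xi^i\bar\xi^j$. In these coordinates $|D^2u|\le C_bM$.

For $\zeta\in\mathbb C^n$, define a matrix $T_\zeta$ by
$$(T_\zeta e_i)^j=-\zeta^l\partial_lg_{i\bar j}(0).$$
Taylor expansion of $g$ shows that $I+T_\zeta$ is an isometry from $g(0)$ to $g(\exp_0\zeta)$, up to an error $O(|\zeta|^2)$. By polar decomposition, there are exact complex linear isometries
$$U_\zeta=I+T_\zeta+O(|\zeta|^2),$$
depending smoothly on small $\zeta$. Let $B_\zeta$ be the matrix of $\chi$ at $\exp_0\zeta$ in the unitary frame $(U_\zeta e_i)$. Then $F(B_\zeta)=h(\exp_0\zeta)$. In all averages below, $\zeta=\rho\Phi_0e$.

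**Claim.**
$$\operatorname{avg}|B_\zeta-A|\ge C_b^{-1}M\varepsilon^{\alpha/2}. \tag{3.3}$$

*Proof.* Let $\Delta$ be the Euclidean Laplacian. Let $\Theta$ be the mean of $M^{-1}|\Delta u-\Delta u(0)|$ over $\{|z|<\rho/2\}$. The function
$$\hat u(z)=\frac{u(\rho z)-u(0)-\rho\,du_0(z)}{M\rho^2}$$
has $C^2$ norm at most $C_b$ on $\{|z|<1/2\}$.

Consider the Newtonian potential of the restriction of $\Delta\hat u-\Delta\hat u(0)$ to this ball. By Hölder's inequality with exponent $4n$, its $C^1$ norm on the ball is at most $C_b\Theta^{1/(4n)}$. Subtracting it from $\hat u$ leaves a bounded function with bounded constant Laplacian. That function has $C^3$ norm at most $C_b$ on $\{|z|<1/4\}$.

Take its second order Taylor polynomial at $0$, and scale back. On $\{|z|\le3r\}$ we obtain $u=u^{(2)}+E$, where $u^{(2)}$ is a quadratic polynomial whose first and second derivatives are $O_b(M)$, and
$$|E|+r|DE|\le C_bMr^2\varpi,\qquad\varpi:=\mu+\mu^{-2}\Theta^{1/(4n)}.$$

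For $|t|\le1$, let $y(t)=\exp_0(t\xi_0+t^2r^2w_0)$. Then
$$y'=O(r),\qquad y''=O(r^2N),\qquad y'''=O(r^3N).$$
So $(u^{(2)}\circ y)'''=O_b(Mr^2\varepsilon)$. Since $\varepsilon\le\mu$, the function $u\circ y$ is a quadratic polynomial in $t$ plus an error of $C^1$ norm $O_b(Mr^2\varpi)$.

Replacing $\xi_0$ by $t\xi_0$ replaces $y_\pm$ by $y(\pm t)$. A quadratic polynomial in $t$ contributes only constants to $W/t^2$ and to $Y$. Hence, at $t=1$,
$$|(W/t^2)'|\le C_bMr^2\varpi,\qquad|Y'|\le C_b\frac{Mr}N\varpi\le C_b\varpi.$$
Also $\widetilde W-W=O_b(\mu Mr^2)$, and this difference does not depend on $t$. So the equation $d\widetilde Q/dt=0$ gives $\kappa\varepsilon^\kappa\le C_b\varpi$. Since $\mu=o(\varepsilon^\kappa)$, we conclude that
$$\Theta\ge C_b^{-1}\varepsilon^{20n\kappa}=C_b^{-1}\varepsilon^{\alpha/2}.$$

Finally, taking traces gives
$$|\Delta u(\exp_0\zeta)-\Delta u(0)|\le C|B_\zeta-A|+C_bM\rho.$$
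The map $e\mapsto\exp_0(\rho\Phi_0e)$ has Jacobian $O(\rho^{2n})$, and its image contains $\{|z|<\rho/2\}$. Thus
$$M\Theta\le C\operatorname{avg}|B_\zeta-A|+C_bM\rho.$$
Since $\rho=o(\varepsilon^{\alpha/2})$, this proves (3.3). ∎

### Step 4. A holomorphic variation

Write $u_i=\partial_iu(0)$, and let $G$ be the column vector with entries $\overline{u_i}$. Put
$$b'=be^{-bu(0)}\in[b,C_b],\qquad S=b'(G\xi_0^*-\xi_0G^*),\qquad k_i=1+|u_i|+N|V^i|.$$
The matrix $S$ is skew-Hermitian, and
$$Se_i=b'\big(r\overline{V^i}\,G-u_i\xi_0\big)=O_b(rk_i),\qquad|S|=O_b(\varepsilon). \tag{3.4}$$
Let $\zeta_\pm=\pm\xi_0+r^2w_0$ and $J_\pm=U_{\zeta_\pm}e^{\pm S}$. The $J_\pm$ are exact complex linear isometries, and
$$J_\pm e_i=e_i\pm(T_{\xi_0}+S)e_i+O_b(r\varepsilon k_i). \tag{3.5}$$

We now make all the variables functions of the base point $x=z$. Set
$$y_\pm(z)=\exp_0\zeta_\pm+J_\pm z,\qquad\Phi(z)e=\Phi_0e+T_{\Phi_0e}\,z.$$
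Define $\xi(z)$ and $w(z)$ by
$$\pm\xi+|\xi|^2w=\exp_z^{-1}y_\pm(z).$$
At $z=0$ these are $\xi_0$ and $w_0$. By Step 2, $\widetilde Q$ is now a smooth function of $z$ with a local maximum at $0$. Hence
$$\partial_i\widetilde Q=0,\qquad L\widetilde Q\le0\qquad\text{at }z=0. \tag{3.6}$$
All derivatives below are evaluated at $0$.

To keep track of errors, write $\varphi=\mathcal O(c)$ if, at $0$ and for every $i$,
$$|\varphi|\le C_bc,\qquad|\partial_i\varphi|+|\partial_{\bar i}\varphi|\le C_bck_i,\qquad|\partial_i\partial_{\bar i}\varphi|\le C_bck_i^2.$$
Then $\mathcal O(c)\,\mathcal O(c')=\mathcal O(cc')$, and uniformly smooth functions of $\mathcal O(1)$ quantities are $\mathcal O(1)$. Also $z=\mathcal O(1)$, because $k_i\ge1$.

Let $Z(z)=\xi_0+(T_{\xi_0}+S)z$, so that $Z=\mathcal O(r)$. By (3.5),
$$y_\pm(z)-z=\pm Z+\mathcal O(r\varepsilon).$$
The function $\exp_z^{-1}(z+d)-d$ vanishes to second order at $d=0$. Since $r\le2\varepsilon$, it follows that $\exp_z^{-1}y_\pm(z)=\pm Z+\mathcal O(r\varepsilon)$ as well. Therefore
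$$|\xi|/r=\mathcal O(1),\qquad w/N=\mathcal O(1),\qquad\log|\xi|^2=\log|Z|^2+\mathcal O(\varepsilon). \tag{3.7}$$

The vector field $Z$ is holomorphic. So, for the Chern connection $\nabla^c$,
$$\partial_i\log|Z|^2=\frac{\langle\nabla_i^cZ,Z\rangle}{|Z|^2},\qquad\partial_i\partial_{\bar i}\log|Z|^2=\frac{|(\nabla^c_iZ)^\perp|^2}{|Z|^2}+O(1).$$
Here $\perp$ denotes the component orthogonal to $\mathbb CZ$, and $O(1)$ is a curvature term. By (3.4),
$$\nabla^c_iZ=-b'u_i\xi_0+O(r)+O_b(rN|V^i|).$$
Together with (3.7), this gives
$$\partial_i\log|\xi|^2=-b'u_i+O(1)+O_b(N|V^i|)+o(k_i),$$
$$L\log|\xi|^2\le C+C_bN^2|V|_a^2+o(|k|_a^2). \tag{3.8}$$

Up to an additive constant,
$$\widetilde Q=\log\widetilde W-\Big(1-\frac{\kappa\varepsilon^\kappa}2\Big)\log|\xi|^2+e^{-bu}+\eta Y^2-\eta|w/N|^2. \tag{3.9}$$
In the equation $\partial_i\widetilde Q=0$, the two terms containing $b'u_i$ cancel up to $o(k_i)$. This cancellation is the purpose of $S$. We obtain
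$$|\partial_i\log\widetilde W|\le C+C_bN|V^i|+8\eta|\partial_iY|+(C_b\eta+o(1))k_i. \tag{3.10}$$

### Step 5. Use of the equation

Apply (H\*) at $x_0$, to the matrix $A$, with radius $2\rho$. This gives $\ell$, $\beta$ and $\mathcal D$.

Let $B_\pm$ be the matrix of $\chi$ at $y_\pm(0)$ in the unitary frame $(J_\pm e_i)$. Then $F(B_\pm)=h(\exp_0\zeta_\pm)$, so
$$\mathcal D_\pm:=\mathcal D(\zeta_\pm,B_\pm)\ge0.$$
Since $y_\pm$ is holomorphic, $L(u\circ y_\pm)=a[B_\pm]-a[y_\pm^*\chi_0]$. By (3.5) and Taylor expansion,
$$a[y_\pm^*\chi_0]=a[\chi_0(0)]\pm c_1+O_b(r\varepsilon|k|_a^2),$$
where $c_1=O_b(r|k|_a)$ is the same for both signs. Also $\ell(\zeta_\pm)=\pm\ell(\xi_0)+O(r\varepsilon)$. Thus
$$L(u\circ y_\pm-u)=\mathcal D_\pm-\beta\pm\big(\ell(\xi_0)-c_1\big)+O_b(r\varepsilon|k|_a^2).$$
Add and subtract these two identities. Since $r\varepsilon=O(Nr^2)=o(Mr^2)$ and $|k|_a\geq1$, we find
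$$LW=\mathcal D_++\mathcal D_--2\beta+o(Mr^2|k|_a^2), \tag{3.11}$$
$$L(N|\xi|Y)=\mathcal D_+-\mathcal D_-+O_b(r|k|_a^2). \tag{3.12}$$

Next consider $v$. For $\zeta=\rho\Phi_0e$,
$$\exp_z(\rho\Phi(z)e)=z+\zeta+T_\zeta z+O(\rho^2),$$
where the error is measured in $C^2$ as a function of $z$. By the chain rule and (3.1),
$$L\big[u(\exp_z\rho\Phi(z)e)-u(z)\big]=a[B_\zeta-A]+l(\zeta)+O(M_*\rho^2).$$
Here $l$ is a real linear function, which comes from the expansion of $\chi_0$. Linear functions of $\zeta$ have average zero, and $L\Pi=O(1)$. Therefore
$$Lv\ge\frac{\operatorname{avg}\mathcal D(\zeta,B_\zeta)-\beta}{M_*\rho^2}-C.$$

We have $1+|A|\le C_bM$, $\rho^\alpha\le\varepsilon^{\alpha-2\kappa}$ and $\alpha/2\ge20\kappa$. So (2.2) and (3.3) give
$$\operatorname{avg}\mathcal D(\zeta,B_\zeta)\ge C_b^{-1}\varepsilon^{-18\kappa}\beta.$$
Put $q_i=\sqrt\mu\,|\partial_iv|$. Recall that $|v|\le C$, $\mu r_1^2/\rho^2=\varepsilon^{6\kappa}$ and $Le^v=e^v(Lv+|\partial v|_a^2)$. It follows that
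$$L(\mu r_1^2M_*e^v)\ge2\beta+Mr^2\big(C^{-1}|q|_a^2-o(1)\big).$$
This cancels the loss $-2\beta$ in (3.11). Hence
$$\frac{L\widetilde W}{\widetilde W}\ge\frac{\mathcal D_++\mathcal D_-}{Mr^2}+C^{-1}|q|_a^2-o(|k|_a^2). \tag{3.13}$$

For $Y$, the product rule, (3.7) and (3.12) give
$$|LY|\le\frac{\mathcal D_++\mathcal D_-}{Nr}+C_b\big(|k|_a|\partial Y|_a+|k|_a^2\big).$$
Since $|Y|\le4$, $Mr\le5N$ and $\eta\le1/40$, we get
$$\eta L(Y^2)\ge\eta|\partial Y|_a^2-\frac{\mathcal D_++\mathcal D_-}{Mr^2}-C_b\eta|k|_a^2. \tag{3.14}$$

### Step 6. Control of the direction $V$

We claim that
$$N|V^i|\le C\eta k_i+o\big(k_i+|\partial_iY|+q_i\big). \tag{3.15}$$

Write $u_i^\pm=(\partial_iu)(y_\pm(0))$. Along the variation of Step 4,
$$\partial_i(u\circ y_\pm)=u_i^\pm+O_b(Nrk_i).$$
Subtracting, and using (3.7), gives
$$u_i^+-u_i^-=Nr\big(\partial_iY+O_b(k_i)\big). \tag{3.16}$$
Adding gives $u_i^++u_i^-=2u_i+\partial_iW+o(k_i)$. Moreover
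$$\partial_iW=Mr^2\,\partial_i\log\widetilde W-\mu r_1^2M_*e^v\partial_iv.$$
By (3.2) and (3.10), it follows that
$$|u_i^++u_i^-|\le2k_i+o\big(k_i+|\partial_iY|+q_i\big). \tag{3.17}$$

Now differentiate in $\xi^i$, keeping $x,w,\Phi$ fixed. Since $d\exp_0=I+O(r)$ at $\zeta_\pm$ and $|w_0|\le N$,
$$\partial_{\xi^i}u(y_\pm)=\pm u_i^\pm+O(Nr+N^2r|V^i|)=\pm u_i^\pm+O(Nrk_i).$$
Hence
$$\partial_{\xi^i}W=u_i^+-u_i^-+O(Nrk_i),\qquad Nr\,\partial_{\xi^i}Y=u_i^++u_i^-+O(k_i).$$
Multiplying the equation $\partial_{\xi^i}\widetilde Q=0$ by $Nr$ gives
$$\Big(1-\frac{\kappa\varepsilon^\kappa}2\Big)N\overline{V^i}=\frac{N}{Mr}\,\partial_{\xi^i}W+2\eta Y\,Nr\,\partial_{\xi^i}Y.$$
By (3.16), the first term on the right is $(N^2/M)(\partial_iY+O_b(k_i))$, and $N^2/M\to0$. The second term is bounded using (3.17). This proves (3.15).

### Step 7. Conclusion

By (2.3) and the inequality $\min_ja_j\le|V|_a^2$,
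$$Le^{-bu}\ge b\delta+|\partial u|_a^2-C_b|V|_a^2.$$
By (3.7), $\big|L|w/N|^2\big|\le C_b|k|_a^2$.

Apply $L$ to (3.9), using
$$L\log\widetilde W=L\widetilde W/\widetilde W-|\partial\log\widetilde W|_a^2.$$
Insert (3.8), (3.10), (3.13) and (3.14). The terms $\mathcal D_\pm$ cancel, and (3.6) gives
$$\begin{aligned}0\ge{}&b\delta-C_2+|\partial u|_a^2-C_bN^2|V|_a^2-(C_b\eta+o(1))|k|_a^2\\&+(\eta-C\eta^2)|\partial Y|_a^2+C^{-1}|q|_a^2,\end{aligned}$$
where $C_2$ is independent of $b$ and $\eta$.

Fix $b\geq1$ with $b\delta\ge C_2+1$. By the definition of $k_i$,
$$1+|\partial u|_a^2\ge\tfrac13|k|_a^2-N^2|V|_a^2.$$
Estimating $N^2|V|_a^2$ by (3.15), we arrive at
$$0\ge\big(\tfrac13-C_b\eta-o(1)\big)|k|_a^2+\big(\eta-C\eta^2-o(1)\big)|\partial Y|_a^2+\big(C^{-1}-o(1)\big)|q|_a^2.$$
Fix $\eta$ so small that $C_b\eta\le1/6$ and $C\eta\le1/2$. Since $|k|_a\ge1$, the right side is eventually positive. This contradiction proves Proposition 5. ∎

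## 4. Proof of Theorem 1

It remains to bound $N$. We use the following Liouville theorem of Székelyhidi [S, Theorem 20], which extends [DK].

> Let $U:\mathbb C^n\to\mathbb R$ be bounded and Lipschitz. Suppose that, for every $C^2$ function $\varphi$, the matrix $(\varphi_{i\bar j})$ lies in $\overline\Gamma$ at local maxima of $U-\varphi$, and outside $\Gamma$ at local minima of $U-\varphi$. Then $U$ is constant.

Suppose that $N\to\infty$ along a sequence of solutions. Centre coordinates at a maximum point of $|du|$, with $g_{i\bar j}(0)=\delta_{ij}$, and put $U_N(z)=u(z/N)$.

By (2.4) and Proposition 5, the $U_N$ are uniformly bounded in $C^2$ on balls exhausting $\mathbb C^n$. A subsequence converges in $C^1_{\rm loc}$ to a bounded Lipschitz function $U$ with $|dU(0)|=1$. Also, locally uniformly,
$$A_u(z/N)=N^2\big((U_N)_{i\bar j}(z)+o(1)\big).$$

Consider a local extremum of $U-\varphi$, which we may assume to be strict. It is a limit of local extrema of $U_N-\varphi$. Let $H=(\varphi_{i\bar j})$ at this point. At a maximum, we get $H\in\overline\Gamma$.

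At a minimum, suppose that $H\in\Gamma$, and choose $t>0$ with $H-tI\in\Gamma$. For large $N$ we then have $h^*\ge F(N^2(H-tI))$, which contradicts (iii).

The Liouville theorem therefore applies, and $U$ is constant. This contradicts $|dU(0)|=1$. So $N\le C$, and Theorem 1 follows, with (H\*) in place of (H). ∎

## 5. Gårding operators

### 5.1 Two lemmas

We recall some facts from [G]. For $A\in\Gamma$ and Hermitian $B$,
$$P(tA-B)=P(A)\prod_{j=1}^m(t-\nu_j),$$
with real roots $\nu_j=\nu_j(B;A)$. The matrix $B$ lies in $\Gamma$ if and only if all $\nu_j>0$, and in $\overline\Gamma$ if and only if all $\nu_j\ge0$. We have
$$P(B)=P(A)\prod_j\nu_j,\qquad P'(A)[B]=P(A)\sum_j\nu_j.$$
The cone $\Gamma$ is convex, and $P^{1/m}$ is concave on it.

If $E\ge0$ and $E\ne0$, then the $\nu_j(E;A)$ are nonnegative. They are not all zero, since $-E\notin\overline\Gamma$. So $P'(A)[E]>0$, and $P(A+RE)\ge R\,P'(A)[E]$ for $R>0$.

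It follows that $F=P^\gamma$ satisfies (i)–(iii) for $0<\gamma\le1/m$. It also follows that, in Theorem 2, condition (S) holds with $\underline u=0$, and with $\delta,R$ depending only on the data. So we need only verify (H) or (H\*).

**Lemma 6.** *Let $F=P^\gamma$ with $0<\gamma\le1/m$. There is $c>0$ such that, for $A,B\in\Gamma$:*

* *(a) $\mathcal F(A)\ge cF(A)\big(|A|/P(A)\big)^{1/(m-1)}$.*
* *(b) If $\gamma<1/m$, then $D_A(B)\ge cF(A)\min(t,t^2)$, where $t=|B-A|/|A|$.*

For $\sigma_m$, part (a) is the Maclaurin inequality used in [DPZ]. An infinitesimal form of (b), for $\log\sigma_m$, is due to Xu; see [JLZ, Lemma 2.2].

*Proof.* (a) Let $\nu_1\ge\dots\ge\nu_m>0$ be the roots $\nu_j(A;I)$. Since $\nu_1I-A\in\overline\Gamma$, we have $|A|\le C\operatorname{tr}A\le Cn\nu_1$. By the arithmetic–geometric mean inequality,
$$\frac{\mathcal F(A)}{\gamma F(A)}=\sum_j\frac1{\nu_j}\ge(\nu_2\cdots\nu_m)^{-1/(m-1)}=\Big(\frac{\nu_1P(I)}{P(A)}\Big)^{1/(m-1)}.$$

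(b) Let $\nu_j=\nu_j(B;A)$ and $t'=\max_j|\nu_j-1|$. The two matrices $t'A\pm(B-A)$ lie in $\overline\Gamma$, and their traces add up to $2t'\operatorname{tr}A$. Hence $|B-A|\le Ct'|A|$. Moreover
$$\frac{D_A(B)}{F(A)}=1+\gamma\sum_j(\nu_j-1)-\prod_j\nu_j^\gamma.$$
The right side is a convex function on the positive orthant. At $\mathbf 1$ it vanishes together with its gradient. Its Hessian there is $\gamma I-\gamma^2\mathbf 1\mathbf 1^T$, which is positive definite. So it is at least $c\min(t',t'^2)$. ∎

**Lemma 7.** *Let $2<s\le4$, let $\phi\in C^{(s)}(\mathbb R)$ be positive, and put $h=\sqrt\phi$. Then $|h'|\le C$ and*
$$h(t)\ge h(0)+h'(0)t-Ch(0)^{1-4/s}t^2\qquad(t\in\mathbb R),$$
*where $C$ depends only on $s$ and a bound for $\|\phi\|_{C^{(s)}}$.*

For $s=4$ this also follows from the Fefferman–Phong decomposition [FP]. For $s=3$, compare [L, Lemma 2.3].

*Proof.* The bound for $h'$ is the standard inequality $\phi'^2\le2\phi\sup|\phi''|$.

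We next show that
$$h''\ge-C_3h^{1-4/s}. \tag{5.1}$$
Fix a point, at which we may assume $h'\ge0$, and put $\tau=h^{2/s}$. Then (5.1) says that $hh''\ge-C_3\tau^{s-2}$. Taylor's formula for $\phi\ge0$, divided by $t^2$, gives
$$0\le(h/t+h')^2+hh''+c_3t+C|t|^{s-2}\qquad(t\ne0), \tag{5.2}$$
where $c_3=\phi'''/6$ if $s>3$, and $c_3=0$ otherwise.

If $h'\le h/\tau$, add (5.2) at $t=\tau$ and at $t=-\tau$. Since $(h/\tau)^2=\tau^{s-2}$, this gives (5.1).

Otherwise, put $t_0=h/h'<\tau$ and $t_1=(h')^{2/(s-2)}>\tau$. At $t=-t_0$ and at $t=t_1$, inequality (5.2) gives
$$0\le hh''-c_3t_0+C\tau^{s-2},\qquad0\le hh''+c_3t_1+Ct_1^{s-2}.$$
Multiply the second inequality by $t_0/t_1$ and add it to the first. Since
$$t_0t_1^{s-3}=h\,t_1^{(s-4)/2}\le\tau^{s-2},$$
we again get (5.1).

Now let $\pi(t)=h(0)+h'(0)t-2C_3h(0)^{1-4/s}t^2$. By (5.1), $h>\pi$ for small $t>0$. Suppose that $t>0$ is the first point where $h(t)=\pi(t)$. For $0\le t'<t$, the concavity of $\pi$ gives
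$$h(t')\ge\pi(t')\ge h(0)(1-t'/t).$$
Since $-1\le1-4/s\le0$, it follows that
$$h''(t')\ge-C_3h(0)^{1-4/s}(1-t'/t)^{-1}.$$
Taylor's formula with integral remainder now gives
$$h(t)\ge h(0)+h'(0)t-C_3h(0)^{1-4/s}t^2>\pi(t),$$
a contradiction. Negative $t$ are treated in the same way. ∎

### 5.2 Proof of Theorem 2

Fix $x\in X$, $r\in(0,1]$ and $A\in\Gamma$ with $P(A)=\phi(x)^p$. Put
$$\tau=\phi(x)^{1/s}\le C,\qquad\alpha_0=ps-2(m-1)>0.$$
In each case below we choose $\gamma$, and take $F=P^\gamma$ and $h=\phi^{p\gamma}$. Write $h_0=h(x)$ and $\mathcal F=\mathcal F(A)$. Lemma 6(a) becomes
$$\mathcal F\ge c\,h_0\tau^{-2}\big(|A|/\tau^{\alpha_0}\big)^{1/(m-1)}. \tag{5.3}$$
If $\gamma<1/m$, Lemma 6(b) shows that for every $C$ there is $C'$ with
$$\mathfrak d_A(C'\vartheta|A|)\ge Ch_0\vartheta^2\qquad(0<\vartheta\le1). \tag{5.4}$$

**Case 1: $s\le1$.** Take $\gamma=1/(2m)$. We have $\phi(\exp_x\zeta)\ge\phi(x)(1-C|\zeta|^s/\tau^s)$. Since $h\ge0$, this gives
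$$h(\exp_x\zeta)\ge h_0-C_4h_0\min(1,|\zeta|/\tau)^s.$$
Let $t$ maximize $C_4h_0(t/\tau)^s-\mathcal Ft^2$ on $[0,\min(r,\tau)]$. The maximum is positive, so $t>0$ and $\mathcal Ft^2\le C_4h_0$. Put $\vartheta=(t/\tau)^{s/2}$. Then
$$h(\exp_x\zeta)\ge h_0-\mathcal F|\zeta|^2-C_4h_0\vartheta^2\qquad(|\zeta|\le r).$$
By (5.3) and the bound $\mathcal Ft^2\le C_4h_0$,
$$|A|\le C\tau^{ps}t^{-2(m-1)}=Ct^{\alpha_0}\vartheta^{-2p}.$$
Therefore
$$\frac{\vartheta|A|}{1+|A|}\le\vartheta|A|^{1/(2p)}\le Cr^{\alpha_0/(2p)}.$$
By (5.4), condition (H) holds with $\ell=0$ and $\alpha=\alpha_0/(2p)$.

**Case 2: $1<s\le2$.** Along unit speed geodesics, $0\le\phi+\phi't+C|t|^s$ for all real $t$. Hence $|d\phi|\le C\phi^{1-1/s}$, so $\phi^{1/s}$ has bounded Lipschitz norm. Apply Case 1 to $\phi^{1/s}$, with $(s,p)$ replaced by $(1,ps)$.

**Case 3: $2<s\le4$.** Take $\gamma=1/(2p)\le1/m$, so that $h=\sqrt\phi$. Lemma 7, applied along geodesics, gives $|dh|\le C$ and
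$$h(\exp_x\zeta)\ge h_0+dh(\zeta)-Ch_0\tau^{-2}|\zeta|^2.$$
If $|A|\ge\tau^{\alpha_0}$, the inequality in (H) follows from (5.3) and (2.1).

So assume that $|A|<\tau^{\alpha_0}$, and put $\vartheta=\min(1,r/\tau)$. Take $\ell=dh_x$ if $r\le\tau$, and $\ell=0$ if $r>\tau$. In both cases,
$$h(\exp_x\zeta)\ge h_0+\ell(\zeta)-Ch_0\vartheta^2\qquad(|\zeta|\le r). \tag{5.5}$$
If $p>m/2$, then $\gamma<1/m$. Since $\vartheta|A|\le Cr^{\min(1,\alpha_0)}$, condition (H) follows from (5.4).

The only remaining case is $(m,p)=(2,1)$. Here $F=P^{1/2}$, and we verify (H\*) directly. Let $F(B)=h_1:=h(\exp_x\zeta)$ and $D=D_A(B)$. Let $\widetilde D$ be the corresponding concavity gap for $P^{1/4}$. Direct calculation gives
$$2\sqrt{h_0}\,\widetilde D=D+\big(\sqrt{h_1}-\sqrt{h_0}\big)^2\le D+C\min\big(|\zeta|,|\zeta|^2/h_0\big).$$
Lemma 6(b), applied to $P^{1/4}$, therefore gives
$$|B-A|\le C|A|\Big(\frac D{h_0}+\sqrt{\frac D{h_0}}+\frac{|\zeta|}{h_0}\Big).$$
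We have $|A|\le C$, and $\mathcal F\ge c|A|/h_0$ by Lemma 6(a). So, by the arithmetic–geometric mean inequality,
$$h_0\vartheta^2|B-A|\le C\vartheta|A|^{1/2}\big(h_0\vartheta^2+D+\mathcal F|\zeta|^2\big).$$
Put $\alpha=(s-2)/2$. Then $\vartheta|A|^{1/2}\le\vartheta\tau^\alpha\le r^\alpha$, and so
$$D\ge\frac{h_0\vartheta^2|B-A|}{Cr^\alpha}-h_0\vartheta^2-\mathcal F|\zeta|^2.$$
Add this to (5.5) and divide by $\mathcal F$. This gives (H\*), with $\beta$ a fixed multiple of $h_0\vartheta^2/\mathcal F$.

In every case Theorem 1, as proved under (H\*), applies. ∎

### 5.3 Proof of Corollary 3

Choose smooth $\phi_j>0$ that are bounded in $C^{(s)}$ and converge uniformly to $\phi$. By [S, Proposition 21], there are $c_j>0$ and smooth $u_j$ with
$$A_{u_j}\in\Gamma,\qquad\sigma_m(A_{u_j})=c_j\phi_j^p,\qquad\sup u_j=0.$$

Evaluating the equation at a minimum of $u_j$ gives $c_j\ge1/C$. For the upper bound, use Gauduchon's theorem to choose a smooth function $\varphi$ with $\partial\bar\partial(e^\varphi\omega^{n-1})=0$. Maclaurin's inequality gives
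$$c_j^{1/m}\int_X\phi_j^{p/m}e^\varphi\omega^n\le C\int_X(\chi_0+i\partial\bar\partial u_j)\wedge e^\varphi\omega^{n-1}=C\int_X\chi_0\wedge e^\varphi\omega^{n-1}.$$
Hence $c_j\le C$.

By Theorem 2, the $u_j$ are bounded in $C^2$. Along a subsequence, $c_j\to c>0$ and $u_j\to u\in C^{1,1}$ in $C^1$.

Almost every point is a point of twice differentiability of $u$. At such a point, compare $u_j$ with the second order Taylor polynomial of $u$ plus or minus $t|z|^2$, where $t>0$. Letting $j\to\infty$ gives two conclusions:

* $A_u+tI\in\overline\Gamma$ and $\sigma_m(A_u+tI)\ge c\phi^p$;
* either $A_u-tI\notin\Gamma$, or $\sigma_m(A_u-tI)\le c\phi^p$.

Let $t\to0$. Since $\sigma_m=0$ on $\partial\Gamma$, the corollary follows. ∎

## 6. Sharpness: proof of Proposition 4

We use the anisotropic scaling behind the examples of Wang [W] and Dinew–Pliś–Zhang [DPZ]. Since $ps<2m-2$, we can fix an integer $k\ge2$ such that
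$$q:=(2k-2)(m-1)>kps.$$

**The base solution.** Let $X=\mathbb C^n/(4\mathbb Z^n+4i\mathbb Z^n)$, and write $x=(x_1,x')=\operatorname{Re}z$. If $u=4\big(U(x)-|x|^2/2\big)$, then $A_u=D^2U$.

Choose a smooth radial function $\Sigma(x')$ such that

* $\Sigma=|x'|^{2k}$ near $0$;
* $\Sigma=|x'|^2/2+\text{const}$ for $|x'|\ge1$;
* $D^2\Sigma>0$ for $x'\ne0$.

To construct it, prescribe a radial derivative with these two end behaviours and with positive derivative away from $0$.

Put $U_0=x_1^2/2+\Sigma(x')$ on $[-2,2]^n$. The corresponding function $u_0$ extends to a smooth function on $X$. The density $\psi_0=\sigma_m(D^2U_0)$ is positive for $x'\ne0$. Near $x'=0$ it equals
$$|x'|^q\big(c_1+c_2|x'|^{2k-2}\big),\qquad c_1>0.$$
Since $q/p>s$, we have $\psi_0^{1/p}\in C^{(s)}$.

**The perturbations.** Let $\mathcal B\subset\mathbb R^n$ be the closed ball of radius $1/4$ about $y_0=(0,1,0,\dots,0)$. For each $j$ there is a smooth function $G_j$, supported in the interior of $\mathcal B$, such that
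$$\partial_1^2G_j(y_0)\ge j,\qquad H_j:=D^2\big(y_1^2/2+|y'|^{2k}+G_j\big)>0\quad\text{on }\mathcal B.$$
For example, multiply $\sqrt{|y-y_0|^2+\epsilon_j^2}$ by a small fixed multiple of a cutoff function equal to $1$ near $y_0$, and take $\epsilon_j$ small.

For small $t>0$, add $t^{2k}G_j(y)$ to $U_0$, where $y=(x_1/t^k,\,x'/t)$. On the cell $\{y\in\mathcal B\}$, the new Hessian is
$$EH_jE>0,\qquad E=\operatorname{diag}(1,t^{k-1},\dots,t^{k-1}).$$
The new density there is
$$t^q\big(\Psi_1(y)+t^{2k-2}\Psi_2(y)\big).$$
Here $\Psi_1>0$ is the sum of the principal $m\times m$ minors of $H_j$ that contain the index $1$, and $\Psi_2\ge0$ is the sum of the others.

So the $p$-th root of the density changes by $t^{q/p}$ times a function of $y$ supported in $\mathcal B$, all of whose derivatives are bounded independently of $t$. As a function of $x$, this change has $C^{(s)}$ norm at most $C_jt^{q/p-ks}$. This tends to $0$ as $t\to0$.

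**The example.** Choose $t_j\to0$ so fast that

* the cells are disjoint;
* the $j$-th change in the $p$-th root of the density has $C^{(s)}$ norm at most $2^{-j}$;
* $t_j^{2k}\sup|G_j|\le2^{-j}$.

Now add all the perturbations. The partial sums give smooth $\omega$-plurisubharmonic functions, which converge uniformly to a function $u$. Their densities converge uniformly to $\phi^p$, with $\phi\in C^{(s)}$. So $u$ is a continuous weak solution of $\sigma_m(A_u)=\phi^p$.

The function $u$ is smooth near the centre of the $j$-th cell, and $\partial_{x_1}^2u\ge4j$ at that centre. Hence $u\notin C^{1,1}$.

On a compact Kähler manifold, the constant $c$ is determined by integration, and bounded weak solutions are unique up to additive constants [DL]. So there is no $C^{1,1}$ solution. By the argument of §5.3, the a priori estimate fails as well. ∎
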